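\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{nonsec}[equation]{}
\numberwithin{equation}{section}

\newcommand{\Bn}{{\mathbb{B}^n}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Isometries of Ferrand's metric]{A short proof that isometries of Ferrand's metric are conformal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kl\'en, Vuorinen and Zhang showed that isometries of Ferrand's conformal invariant $\lambda$ have linear dilatation at most $256$ and are M\"obius on the punctured space. Zhang has recently lowered the bound to $1$. We derive all of these statements from one change of variables and Taylor's formula, without sharp capacity estimates, symmetrization or special functions.
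\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a domain in $\Rn$, $n\geq2$. Ferrand's conformal invariant \cite{f1} assigns to distinct points $x,y\in D$ the quantity
$$
  \lambda_D(x,y)=\inf_{C_x,C_y}M(\Delta(C_x,C_y;D)).
$$
Here $C_x$ and $C_y$ are curves in $D$ leading from $x$ and $y$ to the boundary of $D$ in $\overline\Rn$, and $M(\Delta(C_x,C_y;D))$ is the modulus of the family of curves that connect them in $D$. On a proper subdomain, $\lambda_D^{1/(1-n)}$ is known as Ferrand's metric, see \cite{f2}. By a \emph{$\lambda$-isometry} we mean a bijection $f:D\to D'$ between domains such that
$$
  \lambda_{D'}(f(x),f(y))=\lambda_D(x,y)\qquad\text{for all distinct }x,y\in D.
$$

Ferrand, Martin and Vuorinen \cite[p.\,200]{fmv} conjectured that all $\lambda$-isometries between proper subdomains are conformal. The parallel problem for the modulus metric $\mu_D$ was solved in \cite{bp,ps,z1}. For $\lambda_D$, Kl\'en, Vuorinen and Zhang \cite{kvz} obtained the bound $H(f)\leq256$ on the linear dilatation from inequalities for the Teichm\"uller capacity and its distortion functions. By a separate argument, involving normal families and polarization, they settled the case of the punctured space.

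The whole conjecture is proved in a recent preprint of Zhang \cite{z2}, which is the work closest to this note. Zhang solves an extremal problem on the sphere and uses its extremal function to determine $\lambda_D(x,y)$, for $y$ near $x$, up to a bounded error. This bounds the radial energy of nearly extremal potentials. That bound in turn controls the change of $\lambda_D$ when a long ring around $x$ is twisted or stretched.

The purpose of this note is to give a simpler proof of the following two theorems. They contain the main results of \cite{kvz}, with $1$ in place of $256$ as in \cite[Theorem 1.1]{z2}. Conformal and M\"obius maps are allowed to reverse orientation.

\begin{theorem}\label{thm-main}
Every $\lambda$-isometry $f:D\to D'$ between proper subdomains of $\Rn$ is a homeomorphism with $H(x,f)=1$ for all $x\in D$. Thus $f$ is quasiconformal with $H(f)=1$, and it is conformal.
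\end{theorem}

\begin{theorem}\label{thm-punct}
Every $\lambda$-isometry of $\Rn\setminus\{z_0\}$ onto a domain in $\Rn$ is the restriction of a M\"obius transformation.
\end{theorem}

Like Zhang, we twist and stretch a ring, and we conclude from a limit formula for differences of $\lambda_D$. This formula, Proposition \ref{prop-diff}, is a qualitative form of \cite[Theorem 1.2]{z2}, where the constant is also identified and a rate is given. The new point is that the formula requires no information about extremal functions or potentials. Put $L=\log(1/|x-y|)$ and $q=\lambda_D(x,y)/L$. The change of variables alone shows that $q$ is almost decreasing in $L$, so that it has a limit $c$, and that its second differences are bounded above. We then imitate a Tauberian lemma which goes back to Hardy, Littlewood and Landau (see \cite[Chapter V]{w}): if $q(L)\to c$ and $q''\leq C/L^2$, then $Lq'\to0$, and hence $(Lq)'\to c$.

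\section{Notation and preliminaries}

Open balls and spheres are written $\Bn(x,r)$ and $S^{n-1}(x,r)$. The unit ball $\Bn$ has volume $\Omega_n$, and $d_D(x)=\dist(x,\Rn\setminus D)$. For a matrix $A$, $|A|$ is the operator norm. The linear dilatation of a homeomorphism $f$ is
$$
  H(x,f)=\limsup_{r\to0}\frac{\max_{|y-x|=r}|f(y)-f(x)|}{\min_{|y-x|=r}|f(y)-f(x)|},
  \qquad H(f)=\sup_x H(x,f).
$$
It is classical that a homeomorphism between domains with $H(f)=1$ is $1$-quasiconformal \cite[Section 34]{va}. Such a map is holomorphic or antiholomorphic if $n=2$, and M\"obius if $n\geq3$, see \cite{gmp}.

In the definition of $\lambda_D$ we have $C_z=\gamma_z([0,1))$, where $\gamma_z:[0,1)\to D$ is continuous, $\gamma_z(0)=z$, and $\gamma_z(t)\to\partial D\subset\overline\Rn$ as $t\to1$. Only disjoint pairs $C_x,C_y$ need be considered, as the others give infinite modulus. We use two standard facts about the modulus.

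First, if disjoint sets $E,F\subset D$ both meet $S^{n-1}(x,t)$ for all $t\in(r_1,r_2)$, and $\Bn(x,r_2)\subset D$, then \cite[Theorem 10.12]{va}
\begin{equation}\label{ring}
  M(\Delta(E,F;D))\geq c_n\log(r_2/r_1).
\end{equation}
The constant $c_n>0$ depends only on $n$, and its value will play no role.

Second, the modulus can be computed from functions. A \emph{test function} for disjoint compact sets $E,F\subset D$ is a continuous $u\in W^{1,n}_{\rm loc}(D)$ with $u=0$ on $E$ and $u=1$ on $F$. Let $\capa(E,F)$ be the infimum of $\int_D|\nabla u|^n$ over the test functions. Then $\capa(E,F)=M(\Delta(E,F;D))$ by \cite[Theorem 5.5]{h}. The modulus of an increasing union of curve families is the limit of their moduli \cite[Lemma 2.3]{zi}. Hence, as noted also in \cite{z2},
\begin{equation}\label{exhaust}
  M(\Delta(C_x,C_y;D))=\lim_{j\to\infty}\capa(E_j,F_j),
\end{equation}
where $E_j=\gamma_x([0,1-1/j])$ and $F_j=\gamma_y([0,1-1/j])$.

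The following crude form of well-known bounds (compare \cite[Chapter 15]{avv}) is all that we need to know about the size of $\lambda_D$.

\begin{lemma}\label{lem-crude}
For distinct points $x,y$ of a proper subdomain $D$ of $\Rn$,
$$
  c_n\log\frac{d_D(x)}{|x-y|}\leq\lambda_D(x,y)\leq\Omega_n\left(1+\frac{2d_D(x)}{|x-y|}\right)^n.
$$
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{ring}. For the upper bound, place the origin at a boundary point nearest to $x$, and write $\{x,y\}=\{v,w\}$ with $|v|\leq|w|$. Let $E$ be the segment $[0,v]$ and $F$ the ray $\{tw:t\geq1\}$. If $v'\in E$ and $w'\in F$, then
$$
  |v-v'|+|w-w'|\leq|w'|-|v'|\leq|v'-w'|,
$$
so $|v'-w'|\geq\delta:=|x-y|/2$. Thus $u=\min\{1,\dist(\cdot,E)/\delta\}$ is $0$ on $E$ and $1$ on $F$. Its gradient has length at most $1/\delta$ and vanishes outside $\Bn(0,d_D(x)+\delta)$. Now apply \eqref{exhaust} to the curves which follow $E$ from $v$ and $F$ from $w$ until they reach $\partial D$.
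\end{proof}

\section{Proofs of the main theorems}

We study $\lambda_D(x,\cdot)$ near a fixed point $x$ of a proper subdomain $D$. Since $\lambda$ is invariant under similarities, we may take $x=0$ and $\overline\Bn\subset D$. For $0<|y|<1$ put
$$
  L(y)=\log\frac1{|y|},\qquad q(y)=\frac{\lambda_D(0,y)}{L(y)}.
$$
By Lemma \ref{lem-crude}, $c_n\leq q(y)<\infty$.

Below, $A$ always denotes a real matrix of the form $aI+S$ with $S$ skew-symmetric. Thus $e^A$ is $e^a$ times a rotation, and $A\omega\cdot\omega=a$ for unit vectors $\omega$. For $a>-1$ let
$$
  y_A=e^{-L(y)A}y,\qquad\text{so that}\qquad L(y_A)=(1+a)L(y).
$$
Any unit vector can be moved to any other by a plane rotation through an angle of at most $\pi$. Therefore every $z$ with $0<|z|<1$ can be written as
\begin{equation}\label{reach}
  z=y_A,\qquad a=\frac{L(z)-L(y)}{L(y)},\qquad |S|\leq\frac{\pi}{L(y)}.
\end{equation}

\begin{lemma}\label{lem-key}
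Let $0<|y|<1$.
\begin{enumerate}
\item If $0<|z|\leq|y|$, then $q(z)\leq(1+\pi/L(z))^n\,q(y)$.
\item If $|A|\leq1$ and $0<s,t\leq1/4$, then, with $C$ depending only on $n$,
$$
  \frac{q(y_{tA})-q(y)}{t}+\frac{q(y_{-sA})-q(y)}{s}\leq C(s+t)\,q(y).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\{w:|y|<|w|<1\}$. For $A$ with $a>-1$ consider the spiral map
$$
  g_A(w)=\begin{cases}
     e^{-L(y)A}w, & |w|\leq|y|,\\
     e^{-L(w)A}w, & w\in R,\\
     w,           & |w|\geq1.
  \end{cases}
$$
In $R$ we have $|g_A(w)|=|w|^{1+a}$ and
$$
  g_A'(w)=e^{-L(w)A}\,(I+A\omega\omega^T),\qquad\omega=w/|w|.
$$
The first factor is a similarity. The second has determinant $1+a$ and inverse $I-A\omega\omega^T/(1+a)$. So $g_A$ is a bi-Lipschitz map of $D$ onto itself which fixes $0$, sends $y$ to $y_A$, and is the identity near $\partial D$. A similarity factor does not affect $|(g_A')^{-T}\nabla u|^n\det g_A'$. Hence, for every test function $u$, a change of variables gives
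\begin{equation}\label{energy}
  \frac1{1+a}\int_D|\nabla(u\circ g_A^{-1})|^n\,dw
  =\int_{\{\nabla u\neq0\}}W_A\Big(w,\frac{\nabla u}{|\nabla u|}\Big)\,|\nabla u|^n\,dw,
\end{equation}
where, for unit vectors $\xi$,
$$
  W_A(w,\xi)=\Big|\xi-\frac{A\omega\cdot\xi}{1+a}\,\omega\Big|^n\quad\text{if }w\in R,
  \qquad W_A(w,\xi)=\frac1{1+a}\quad\text{if }w\notin R.
$$

Pointwise bounds for these weights pass to $q$. Namely, for finitely many matrices $A_i$ with $a_i>-1$ and constants $p_i,K>0$,
\begin{equation}\label{transfer}
  \sum_ip_iW_{A_i}\leq K\ \text{ for all }w,\xi
  \quad\Longrightarrow\quad
  \sum_ip_i\,q(y_{A_i})\leq Kq(y).
\end{equation}
To see this, take disjoint curves $C_0,C_y$, with $E_j,F_j$ as in \eqref{exhaust}. If $u$ is a test function for $E_j,F_j$, then $u\circ g_{A_i}^{-1}$ is one for their images under $g_{A_i}$. So \eqref{energy} yields
$$
  \sum_i\frac{p_i}{1+a_i}\capa(g_{A_i}E_j,g_{A_i}F_j)\leq K\capa(E_j,F_j).
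$$
The curves $g_{A_i}C_0$ and $g_{A_i}C_y$ compete in the definition of $\lambda_D(0,y_{A_i})$. Letting $j\to\infty$ and then taking the infimum over $C_0,C_y$, we find
$$
  \sum_i\frac{p_i}{1+a_i}\lambda_D(0,y_{A_i})\leq K\lambda_D(0,y).
$$
Division by $L(y)$ gives \eqref{transfer}.

(1) Write $z=y_A$ as in \eqref{reach}. Then $a\geq0$, so the vector $\xi-\frac{a}{1+a}(\omega\cdot\xi)\omega$ has length at most $1$. Therefore, in $R$ as well as outside it,
$$
  W_A\leq\Big(1+\frac{|S|}{1+a}\Big)^n\leq\Big(1+\frac{\pi}{L(z)}\Big)^n,
$$
and \eqref{transfer} applies.

(2) Fix $w,\xi$ and let $\phi(\tau)=W_{\tau A}(w,\xi)$ for $|\tau|\leq1/4$, so that $\phi(0)=1$. Since $1+\tau a\geq3/4$ and $|\tau A\omega\cdot\xi|/(1+\tau a)\leq1/3$, both formulas for $\phi$ are smooth in $(\tau,A,\omega,\xi)$. These variables range over a compact set, so $|\phi''|\leq2C$ with $C=C(n)$. By Taylor's formula, in which the terms with $\phi'(0)$ cancel,
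$$
  \frac{\phi(t)}{t}+\frac{\phi(-s)}{s}\leq\frac1t+\frac1s+C(s+t).
$$
Now \eqref{transfer} gives the claim.
\end{proof}

\begin{proposition}\label{prop-diff}
For each point $x$ of a proper subdomain $D$ of $\Rn$ there is $c>0$ such that, for every fixed $k>0$,
$$
  \lambda_D(x,z)-\lambda_D(x,y)\to c\log k
  \qquad\text{as }y,z\to x\text{ with }|y-x|=k|z-x|>0.
$$
\end{proposition}

\begin{proof}
Normalize as above and put $c=\inf q$, so that $0<c<\infty$. By Lemma \ref{lem-key}(1), $\limsup_{z\to0}q(z)\leq q(y)$ for every $y$. Hence $q(z)\to c$ as $z\to0$.

Let $|y|=k|z|$, that is, $L(z)=L(y)+\log k$, and put $m=\pi+|\log k|$. By \eqref{reach} we have $z=y_{tA}$ with $|A|\leq1$ and $t=m/L(y)$. Fix $s\in(0,1/4]$. For small $|y|$, Lemma \ref{lem-key}(2) gives
\begin{align*}
  \lambda_D(0,z)-\lambda_D(0,y)&=q(z)\log k+m\,\frac{q(z)-q(y)}{t}\\
  &\leq q(z)\log k+m\,\frac{q(y)-q(y_{-sA})}{s}+mC(s+t)\,q(y).
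\end{align*}
Let $y\to0$. Then $t\to0$, and $y_{-sA}\to0$ because $L(y_{-sA})\geq\frac34L(y)$. So the last line tends to $c\log k+mCsc$. Since $s$ can be taken arbitrarily small,
$$
  \limsup\,\bigl(\lambda_D(0,z)-\lambda_D(0,y)\bigr)\leq c\log k.
$$
Interchanging $y$ and $z$, which replaces $k$ by $1/k$, shows that the lower limit is at least $c\log k$.
\end{proof}

\begin{nonsec}{\bf Proof of Theorem \ref{thm-main}.}
Fix $x\in D$. By Lemma \ref{lem-crude}, $y\to x$ if and only if $\lambda_D(x,y)\to\infty$, and the same is true in $D'$. Thus $f$ is a homeomorphism.

Suppose that $H(x,f)>k>1$. Since spheres are connected, there are radii $r_j\to0$ and points $y_j,z_j\in S^{n-1}(x,r_j)$ with
$$
  |f(y_j)-f(x)|=k\,|f(z_j)-f(x)|.
$$
As $f$ is a $\lambda$-isometry,
$$
  \lambda_D(x,z_j)-\lambda_D(x,y_j)=\lambda_{D'}(f(x),f(z_j))-\lambda_{D'}(f(x),f(y_j)).
$$
By Proposition \ref{prop-diff} the left side tends to $0$, whereas the right side tends to $c'\log k$ for some $c'>0$. This contradiction shows that $H(x,f)=1$. The remaining assertions follow from the classical facts recalled at the start of Section 2. \hfill$\Box$
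\end{nonsec}

\begin{nonsec}{\bf Proof of Theorem \ref{thm-punct}.}
Letting $r_2\to\infty$ in \eqref{ring} shows that $\lambda_{\Rn}\equiv\infty$, while $\lambda_{\Rn\setminus\{z_0\}}$ is finite by Lemma \ref{lem-crude}. So the image of the isometry $f$ is a proper subdomain, and $H(f)=1$ by Theorem \ref{thm-main}. If $n\geq3$, it follows that $f$ is M\"obius. If $n=2$, then $f$ or $\bar f$ is an injective holomorphic function on $\mathbb{C}\setminus\{z_0\}$. By the Casorati--Weierstrass theorem it has no essential singularity at $z_0$ or $\infty$. It is therefore rational, and of degree one by injectivity. \hfill$\Box$
\end{nonsec}

\begin{nonsec}{\bf Remark.}
Zhang \cite{z2} also treats the variant of $\lambda_D$ from \cite{f2}, in which $C_x,C_y$ are connected, relatively closed, noncompact subsets of $D$ and the modulus is replaced by $\capa(C_x,C_y)$, defined by test functions as above. Our proof covers this variant too. One uses test functions for $C_x,C_y$ directly and omits \eqref{exhaust}. The lower bound in Lemma \ref{lem-crude} then comes from \eqref{ring} applied to the intersections of $C_x$ and $C_y$ with closed balls in $D$ centered at $x$.
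\end{nonsec}

\end{document}
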